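\documentclass[a4paper,11pt,headings=small,abstract]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\An}{\mathrm{An}}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Fc}{\mathcal F}
\newcommand{\ind}{\bm 1}
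\newcommand{\eps}{\epsilon}
\newcommand{\diff}{\,\mathrm d}
\newcommand{\weak}{\rightsquigarrow}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}

\begin{document}

\title{\Large The empirical causal tail coefficient for arbitrary copulas: linearization, boundary limits and high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The causal tail coefficient (CTC) is estimated by averaging the ranks of one variable over the $k$ out of $n$ observations in which another variable is largest. B\"ucher and Krali (2026) proved that this estimator is asymptotically normal, in fixed dimension and under a differentiability condition on the copula. Their limit vanishes whenever the CTC equals one, that is, for all ancestral pairs of a structural equation model. We show that the estimator, centred at the CTC at the observed threshold, admits a finite-sample linearization for every copula. It yields a necessary and sufficient condition for the conclusion of their theorem. It also yields non-degenerate limits when the CTC equals one, with fluctuations of order $\sqrt k/n$ for ancestral pairs in heavy-tailed linear and max-linear models. For the CTC matrix in dimension $d$, we obtain studentized Gaussian and bootstrap approximations with error at most a constant times $K\{\log^5(dk)/k\}^{1/4}$, where $K$ is a scale ratio that stays bounded for both ancestral and non-ancestral pairs. The results are applied to graph recovery in growing dimension.
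\end{abstract}

\tableofcontents

\section{Introduction}

In a system driven by heavy-tailed shocks, a large value of a cause forces a large value of its effect, whereas a large effect may have other origins. The causal tail coefficient (CTC) of \citet{Gnecco21} turns this observation into a number. In heavy-tailed linear structural equation models (SEMs), and in the recursive max-linear models (RMLMs) of \citet{GK18}, the CTC from $X_j$ to $X_\ell$ equals one exactly when $j$ is an ancestor of $\ell$; see \citet{Gnecco21}, \citet{RB26} and \citet{BK26}. Its estimator uses only the $k$ most extreme of $n$ observations, and a graph on $d$ nodes involves $d(d-1)$ such estimates. Their number often exceeds $k$, so a useful theory has to control many of them at once.

\paragraph{Known limit theory.}
Consistency is due to \citet{Gnecco21}. \citet{GN26} study a version of the coefficient with a fixed threshold. \citet{LS26} develop tests of causal direction, and obtain a normal limit in linear models in which the two variables are unrelated or share only a lighter-tailed confounder. The most general results that we know of are those of \citet{BK26}, cited as BK below. They prove a central limit theorem at rate $\sqrt k$ for the bivariate CTC and for the CTC matrix, and they validate a multiplier bootstrap (BK, Theorems~2.7, 3.1 and~3.3).

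These theorems have three limitations. They require a partial derivative of the copula to be continuous at the boundary and, for joint statements, certain tail measures to converge. They concern a fixed dimension and come without error bounds. Finally, the limit variance is zero when the CTC equals one, so they do not describe the fluctuations of the estimator for the pairs that carry the causal signal. Finite-sample linearizations and high-dimensional bootstrap results are available for empirical stable tail dependence functions \citep{BCEV26}, and our passage to high dimensions follows the same general plan. The CTC, however, is not a functional of the stable tail dependence function (BK, Section~2.1).

\paragraph{Contribution.}
We address all three limitations by means of one expansion, Theorem~\ref{thm:lin}, which holds for every copula. It differs from that of BK in two respects: the estimator is centred at the CTC at the observed threshold, and the influence function retains a term caused by ranking the second variable. The main consequences are as follows.
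\begin{enumerate}
\item We find the exact condition under which the theorem of BK holds with its original, deterministic centring (Theorem~\ref{thm:det}). It is strictly weaker than their differentiability condition. For the usual choices $k\asymp n^\kappa$, it already follows from their bias condition.
\item We normalize the estimator by a standard deviation that is positive for every copula. If observations right at the threshold carry a negligible share of the variance, the result is asymptotically normal if and only if a Lindeberg condition holds (Theorem~\ref{thm:clt}). For ancestral pairs, the fluctuations are of order $\sqrt k/n$, and we compute the limit law in RMLMs (Theorem~\ref{thm:anc}).
\item We bound the error of the Gaussian and bootstrap approximations for the studentized CTC matrix (Theorem~\ref{thm:hd}). No smoothness and no tail limit is assumed, ancestral pairs are included, and $\log d=o(k^{1/5})$ is allowed.
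\end{enumerate}

Several ingredients are classical. Random centring is a familiar device for the Hill estimator \citep[Chapter~9]{Resnick07}. The conditional independence of the observations selected by an order statistic goes back to \citet{Bha74} and \citet{KR92}; see \citet{BCK26} for recent work on such induced order statistics. The additional term of the influence function corresponds to the second projection of a two-sample rank statistic \citep{CS58}, and our variance bound is in the spirit of \citet{BiK57}.

\paragraph{Outline.}
Section~\ref{sec:biv} treats a single pair and Section~\ref{sec:matrix} the CTC matrix. Structural equation models and graph recovery are the subject of Sections~\ref{sec:sem} and~\ref{sec:graph}, and Section~\ref{sec:general} covers general conditional tail coefficients. The proofs are in Appendix~\ref{sec:proofs}, with auxiliary results in Appendix~\ref{sec:aux}. Throughout, $1\le k\le n/4$ and $t=k/n$. The letters $c$ and $C$ denote positive universal constants that may change from line to line. A sequence $k=k_n$ is \emph{intermediate} if $k\to\infty$ and $t\to0$.

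\section{The bivariate coefficient}\label{sec:biv}

\subsection{The observed threshold and the influence function}

Let $(X_1,X_2)$ have continuous marginal CDFs $F_1,F_2$. Put $U=1-F_1(X_1)$ and $V=1-F_2(X_2)$, and let $D$ be the CDF of $(U,V)$. For $z\in(0,1]$, define
\[
H_z(v)=\Prob(V\le v\mid U\le z)=\frac{D(z,v)}z,\qquad G(z)=\Exp[1-V\mid U\le z].
\]
The CTC is $\Gamma=\lim_{z\downarrow0}G(z)$, if this limit exists, and $\Gamma_n=G(t)$ is its pre-asymptotic version.

Given $n$ independent copies, let $T$ be the $(k+1)$th smallest of $U_1,\dots,U_n$, and let $S=\{i:U_i<T\}$. Write $\wh V_i$ for the rank of $V_i$ among $V_1,\dots,V_n$, divided by $n+1$. The empirical CTC and the \emph{CTC at the observed threshold} are
\[
\wh\Gamma_n=\frac1k\sum_{i\in S}(1-\wh V_i),\qquad \wt\Gamma_n=G(T).
\]
Thus $\wt\Gamma_n$ is the population function $x\mapsto\Exp[F_2(X_2)\mid X_1>x]$, evaluated at the $(k+1)$th largest observation of $X_1$. A confidence interval for $\wt\Gamma_n$ is a statement about exceedances of a level that the statistician knows.

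Our influence function and its normalized variance are
\begin{equation}\label{eq:psi}
\psi_n(u,v)=(1-v-\Gamma_n)\ind(u\le t)+t\{H_t(v)-\Gamma_n\},\qquad s_n^2=t^{-1}\Exp[\psi_n^2(U,V)].
\end{equation}
Both summands are centred. Up to scaling, the first is the influence function of BK, and its normalized variance is $\sigma_n^2=\Var(V\mid U\le t)$. With $\wh H$ the empirical CDF of $(V_i)_{i\in S}$, the estimates
\begin{equation}\label{eq:psihat}
\wh\psi_i=(1-\wh V_i-\wh\Gamma_n)\ind(i\in S)+t\{\wh H(V_i)-\wh\Gamma_n\},\qquad \wh s_n^2=\frac1k\sum_{i=1}^n\wh\psi_i^2
\end{equation}
depend on the ranks only. The second summand in \eqref{eq:psi} is negligible if $t\to0$ and $\sigma_n$ stays away from zero. In general, it prevents the variance from collapsing.

\begin{lemma}\label{lem:var}
For every copula $D$,
\[
|s_n-\sigma_n|\le\sqrt{t\,\Gamma_n(1-\Gamma_n)}\qquad\text{and}\qquad \sigma_n^2+t\,\Gamma_n(1-\Gamma_n)+t^2\le Cs_n^2 .
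\]
\end{lemma}

\subsection{Linearization and asymptotic normality}

We bound the remainder
\[
R_n=\sqrt k(\wh\Gamma_n-\wt\Gamma_n)-\frac1{\sqrt k}\sum_{i=1}^n\psi_n(U_i,V_i)
\]
in terms of two scales. The first, $b_n$, is the smallest $b$ with $\Prob(U\le2t,V>b)=0$. It always satisfies $2t\le b_n\le1$. The second measures the variance carried by a window around the threshold:
\[
\omega_n^2(\eps)=t^{-1}\Exp\big[(1-V-\Gamma_n)^2\,\ind(|U/t-1|\le\eps)\big]\le2\eps .
\]

\begin{theorem}[Linearization for arbitrary copulas]\label{thm:lin}
Let $D$ be any copula.
\begin{enumerate}
\item[(a)] For $1\le x\le k/16$,
\[
\Prob\big(|R_n|>Cb_n\,x^{3/4}k^{-1/4}\big)\le Ce^{-x}.
\]
\item[(b)] For $k\ge8$, $k^{-1/2}\le\eps\le k^{-1/3}$ and $\eta>0$,
\[
\Prob\big(|R_n|>\eta s_n\big)\le2e^{-k\eps^2/3}+\frac C\eta\Big\{\frac{\omega_n(\eps)}{s_n}+\eps\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:sharp}
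By part (a), $R_n=O_\Prob(k^{-1/4})$ uniformly over all copulas. The exponent cannot be improved. Under independence, $k^{1/4}R_n\weak|N|^{1/2}N'/\sqrt{12}$ as $k\to\infty$, with $N,N'$ independent and standard normal. The same type of limit arises for sample quantiles \citep{Kiefer67}.
\end{remark}

Part (b) remains informative when $s_n\to0$. To use it, we introduce a negligibility condition and a Lindeberg condition. Neither involves derivatives of $D$.

\begin{condition}[N]
For every $M\ge1$, we have $\omega_n(M/\sqrt k)=o(s_n)$.
\end{condition}

\begin{condition}[L]
For every $\eta>0$,
\[
\Exp\big[(1-V-\Gamma_n)^2\,\ind\big(|1-V-\Gamma_n|>\eta\sqrt k\,s_n\big)\bigm|U\le t\big]=o(s_n^2).
\]
\end{condition}

\begin{theorem}\label{thm:clt}
Let $k\to\infty$, and allow $D$ to depend on $n$. Under Condition~(N),
\begin{equation}\label{eq:clt}
\sqrt k(\wh\Gamma_n-\wt\Gamma_n)/s_n\weak\Nc(0,1)
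\end{equation}
holds if and only if Condition~(L) holds, and in that case $\wh s_n/s_n\to1$ in probability. Both conditions are satisfied in each of the following cases:
\begin{enumerate}
\item[(i)] $\sqrt k\,s_n^2\to\infty$, for instance if $\liminf\sigma_n>0$;
\item[(ii)] $\Exp[V^p\mid U\le2t]=O(t^p)$ for some $p>2$. In this case, $s_n\asymp k/n$.
\end{enumerate}
\end{theorem}

Case (i) contains every situation in which the limit of BK is non-degenerate. Case (ii) concerns the boundary $\Gamma=1$, where the error is of order $\sqrt k/n$ rather than $1/\sqrt k$. Normality can fail at the boundary, even in a standard model.

\begin{example}\label{ex:ev}
Let $(X_1,X_2)$ have an extreme value copula with stable tail dependence function $L$, put $\pi(y)=L(1,y)-y$, and let $k$ be intermediate. If $\pi(y)=O(y^{-q})$ as $y\to\infty$ for some $q>2$, then case (ii) applies. This covers the H\"usler--Reiss model, and the logistic model $L(x,y)=(x^a+y^a)^{1/a}$ with $a>3$. In the logistic model with $1<a<3$, we have $s_n^2\asymp t^{a-1}$, and \eqref{eq:clt} holds if and only if $k/n^{1-1/a}\to\infty$. In all these cases, $\Gamma=1$.
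\end{example}

\subsection{Deterministic centring}

We now fix $D$ and recall two conditions from BK. Condition~(W) says that $H_z$ converges weakly, as $z\downarrow0$, to the CDF of a random variable $Z$. The stronger Condition~(D) says that, for almost every $v$, the right-hand derivative of $u\mapsto D(u,v)$ exists on some interval $[0,u_v)$ and is continuous at zero. Theorem~2.7 of BK states that, under (D) and for intermediate $k$,
\begin{gather}
\sqrt k(\wh\Gamma_n-\Gamma_n)=\frac1{\sqrt k}\sum_{i=1}^n(1-V_i-\Gamma_n)\ind(U_i\le t)+o_\Prob(1),\label{eq:BKlin}\\
\sqrt k(\wh\Gamma_n-\Gamma_n)\weak\Nc(0,\Var Z).\label{eq:BKclt}
\end{gather}
What is actually needed is a condition on the increments of the single function $G$.

\begin{condition}[I]
For every $y\in\R$, we have $h_n(y):=\sqrt k\{G(t+ty/\sqrt k)-G(t)\}\to0$.
\end{condition}

\begin{theorem}\label{thm:det}
Suppose that $D$ satisfies Condition~(W).
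\begin{enumerate}
\item[(a)] For a given intermediate sequence, \eqref{eq:BKlin}, \eqref{eq:BKclt} and Condition~(I) are equivalent.
\item[(b)] They hold for all intermediate sequences if and only if some version of the regression function $m(u)=\Exp[1-V\mid U=u]$ has a limit as $u\downarrow0$.
\item[(c)] Let $k_n$ be nondecreasing with $k_n\asymp n^\kappa$ for some $\kappa\in(0,1)$. If $\sqrt k(\Gamma_n-\Gamma)\to0$, then Condition~(I) holds, and $\sqrt k(\wh\Gamma_n-\Gamma)\weak\Nc(0,\Var Z)$.
\end{enumerate}
\end{theorem}

The hypothesis $\sqrt k(\Gamma_n-\Gamma)\to0$ is the bias condition of BK. For sequences as in (c), Condition~(D) can therefore be replaced by (W) in their Corollary~2.9. In linear SEMs, this removes the assumption on the innovation density that they use to verify (D).

\begin{example}\label{ex:osc}
Let $f(u)=\sin(1/u)$ on $(0,1/2)$ and $f(u)=-f(1-u)$ on $(1/2,1)$. Let $D$ have density $1+f(u)\varphi(v)$, where $\varphi(v)=\cos(2\pi v)$ or $\varphi(v)=1-2v$. Since $\int_0^zf=O(z^2)$, Condition~(W) holds with $Z$ uniform. Condition~(D) fails, because $\partial_1D(u,v)=v+f(u)\int_0^v\varphi$ oscillates. For the first choice of $\varphi$, we have $m\equiv1/2$, so \eqref{eq:BKclt} holds for all intermediate sequences. For the second, $m=1/2+f/6$, so \eqref{eq:BKclt} fails for some intermediate sequence. The convergence \eqref{eq:clt} holds in both cases.
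\end{example}

\section{The coefficient matrix}\label{sec:matrix}

Let $\bm X=(X_1,\dots,X_d)$ have continuous margins, put $V_j=1-F_j(X_j)$, and let $\Pc_2$ be the set of ordered pairs of distinct indices. For $a=(j,\ell)\in\Pc_2$, we apply Section~\ref{sec:biv} to $(X_j,X_\ell)$ and write $G_a$, $\Gamma_a$, $\wh\Gamma_a$, $\wt\Gamma_a$, $b_a$, $s_a$ and $\wh s_a$ for the resulting quantities. Let $\psi_{a,i}$ and $\wh\psi_{a,i}$ be the values of \eqref{eq:psi} and \eqref{eq:psihat} at the $i$th observation, and define
\[
\Sigma_{n,aa'}=t^{-1}\Exp[\psi_{a,1}\psi_{a',1}],\qquad
\wh\Sigma_{n,aa'}=\frac1k\sum_{i=1}^n\wh\psi_{a,i}\wh\psi_{a',i},\qquad
\mathbb G^\xi_a=\frac1{\sqrt k}\sum_{i=1}^n\xi_i\wh\psi_{a,i}.
\]
The multipliers $\xi_i$ are IID with mean zero and variance one, and independent of the data. We begin with fixed dimension.

\begin{corollary}\label{cor:fixed}
Let $d$ be fixed, let $k\to\infty$, and allow the law of $\bm X$ to depend on $n$. Then $\wh\Sigma_n-\Sigma_n\to0$ in probability. Along any subsequence on which $\Sigma_n\to\Sigma$,
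\[
\big(\sqrt k(\wh\Gamma_a-\wt\Gamma_a)\big)_{a\in\Pc_2}\weak\Nc(0,\Sigma),
\]
and the conditional law of $(\mathbb G^\xi_a)_{a\in\Pc_2}$ given the data converges weakly in probability to the same limit.
\end{corollary}

Since $\Sigma_n$ is bounded, the bootstrap is consistent in the bounded Lipschitz metric without any condition on the copula. The multivariate tail condition (M) of BK implies (W) for all pairs and, for intermediate $k$, that $\Sigma_n$ converges to their covariance matrix. Under (M), the conclusion of their Theorem~3.1 thus holds if and only if every pair satisfies Condition~(I).

We turn to a finite-sample statement. For a nonempty set $\Qc\subseteq\Pc_2$, let
\[
K=1\vee\max_{a\in\Qc}\frac{b_a}{s_a},\qquad \delta_n=K\Big(\frac{\log^5(dk)}k\Big)^{1/4}.
\]
Consider the studentized vectors
\[
\bm Z_n=\big(\sqrt k(\wh\Gamma_a-\wt\Gamma_a)/\wh s_a\big)_{a\in\Qc},\qquad
\bm Z_n^\xi=\big(\mathbb G^\xi_a/\wh s_a\big)_{a\in\Qc},
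\]
where a ratio with denominator zero is set to zero. Let $\bm N$ be centred Gaussian with covariances $\Sigma_{n,aa'}/(s_as_{a'})$, and let $\wh q_{1-\alpha}$ be the conditional $(1-\alpha)$-quantile of $\|\bm Z_n^\xi\|_\infty$.

\begin{theorem}[Gaussian and bootstrap approximation]\label{thm:hd}
Let $\bm X$ have any copula in any dimension $d\ge2$, and let the multipliers be standard normal. With suprema taken over all rectangles $A\subseteq\R^{\Qc}$, the following statements hold.
\begin{enumerate}
\item[(a)] $\sup_A|\Prob(\bm Z_n\in A)-\Prob(\bm N\in A)|\le C\delta_n$.
\item[(b)] With probability at least $1-C/k$, $\sup_A|\Prob(\bm Z_n^\xi\in A\mid\mathrm{data})-\Prob(\bm N\in A)|\le C\delta_n$.
\item[(c)] For every $\alpha\in(0,1)$,
\[
\Big|\Prob\Big(|\wh\Gamma_a-\wt\Gamma_a|\le\frac{\wh q_{1-\alpha}\wh s_a}{\sqrt k}\text{ for all }a\in\Qc\Big)-(1-\alpha)\Big|\le C\delta_n .
\]
\item[(d)] In (a) and (c), the $\wt\Gamma_a$ may be replaced by any constants $\gamma_a$, such as $G_a(t)$ or $\Gamma_a$, if $\delta_n$ is replaced by $\delta_n+\beta_n$, where
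\[
\beta_n=\sqrt{k\log(dk)}\ \max_{a\in\Qc}\ \sup\Big\{\frac{|G_a(z)-\gamma_a|}{s_a}:\ z\in(0,1],\ \Big|\frac zt-1\Big|\le4\sqrt{\frac{\log(dk)}k}\Big\}.
\]
\end{enumerate}
\end{theorem}

The ratio $b_a/s_a$ is bounded if the conditional variance of the pair is bounded away from zero. By Lemma~\ref{lem:var}, it is also bounded in the opposite case $b_a=O(k/n)$. If all pairs are uniformly of one of these two types, then $\delta_n\to0$ whenever $\log d=o(k^{1/5})$, however slowly $k$ grows with $n$. For other pairs, such as those of the logistic model, $K$ may be large, and one has to rely on Theorem~\ref{thm:clt} and Corollary~\ref{cor:fixed}.

\begin{remark}
We do not claim that the rate $\delta_n$ is optimal. Sharper Gaussian approximations for sums of independent vectors have recently appeared \citep{CCKK26,LM26}. Inserting them into our proof would not change the order in $k$ and $d$, because the linearization error already contributes a term of order $\delta_n$.
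\end{remark}

\section{Linear and max-linear structural equation models}\label{sec:sem}

\subsection{Verification of the scale bound}

Consider a directed acyclic graph on $\{1,\dots,d\}$. Let $\An(j)$ consist of $j$ and its ancestors, and let $E=\{(j,\ell)\in\Pc_2:j\in\An(\ell)\}$ be the set of ancestral pairs. We use the two models of BK, Section~4, in their ancestral form:
\[
X_j=\sum_{r\in\An(j)}\beta_{r\to j}\varepsilon_r\quad\text{(linear SEM)},\qquad
X_j=\max_{r\in\An(j)}\beta_{r\to j}\varepsilon_r\quad\text{(RMLM)}.
\]
The coefficients are positive and the innovations $\varepsilon_r$ are IID. In the linear SEM, they are non-negative with a continuous distribution whose tail is regularly varying with index $-\alpha_0<0$. In the RMLM, they are standard $\alpha_0$-Fr\'echet. Let $w_{jr}=\beta_{r\to j}^{\alpha_0}/\sum_{r'\in\An(j)}\beta_{r'\to j}^{\alpha_0}$ for $r\in\An(j)$, let $w_{jr}=0$ otherwise, and let $w_*$ be the smallest positive weight. Put
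\[
q_{j\ell}=\sum_{r\notin\An(\ell)}w_{jr}.
\]
Then $q_{j\ell}=0$ on $E$, and $q_{j\ell}\ge w_{jj}\ge w_*$ otherwise. In both models, $\mathcal L(V_\ell\mid V_j\le z)$ converges weakly to $(1-q_{j\ell})\delta_0+q_{j\ell}\mathrm{Unif}(0,1)$, where $\delta_0$ is the point mass at zero, so that $\Gamma_{j\ell}=1-q_{j\ell}/2$ (BK, Proposition~4.2 and Lemmas~4.3 and~4.6).

\begin{proposition}\label{prop:sem}
Let $\Qc=\Pc_2$.
\begin{enumerate}
\item[(a)] For a fixed linear SEM and intermediate $k$, we have $K=O(1)$, and $s_a\asymp k/n$ for $a\in E$.
\item[(b)] For every RMLM, we have $K\le C/w_*$, and $b_a\le2t/w_*$ for $a\in E$. Moreover, $s_a\ge c\sqrt{w_*}$ for $a\notin E$, and
\[
0\le\Gamma_a-G_a(z)\le2z/w_*,\qquad a\in\Pc_2,\quad 0<z\le1/2 .
\]
\end{enumerate}
\end{proposition}

Theorem~\ref{thm:hd} therefore applies to the entire matrix, ancestral pairs included. In RMLMs with $w_*$ bounded below, its part (d) gives simultaneous intervals for the limits $\Gamma_a$, $a\notin E$, if $\log d=o(k^{1/5})$ and $k^3\log(dk)=o(n^2)$.

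\subsection{The limit law for ancestral pairs}

Fix an RMLM and $a=(j,\ell)\in E$. Let $\rho$ be a random variable that takes the value $w_{jr}/w_{\ell r}$ with probability $w_{\ell r}$, for $r\in\An(\ell)$. Define
\[
\mu=\frac{\Exp[\rho^2]}2,\qquad
\tau^2=\frac{\Exp[\rho^3]}3-\Exp[\rho^2]+2\int_0^\infty\big\{\Exp(\rho-y)_+\big\}^2\diff y .
\]

\begin{theorem}\label{thm:anc}
We have $\tau^2>0$ and $G_a(z)=1-\mu z+O(z^2)$ as $z\downarrow0$. For every intermediate sequence,
\[
\frac n{\sqrt k}\big\{\wh\Gamma_a-G_a(k/n)\big\}\weak\Nc(0,\tau^2).
\]
If $k=o(n^{2/3})$, then $G_a(k/n)$ may be replaced by $1-\mu k/n$.
\end{theorem}

In this setting, $(n/k)(1-\wh\Gamma_a)$ is essentially an integral of the empirical stable tail dependence function. \citet{EKS12} study such integrals under a second-order restriction on $k$.

\begin{example}
The bivariate simulations of BK use $X_1=w\varepsilon_1\vee(1-w)\varepsilon_2$ and $X_2=\varepsilon_2$, with $\alpha_0=1$ and $w\in(0,1)$. For $a=(2,1)$, we obtain $\mu=1/\{2(1-w)\}$ and $\tau^2=w/\{3(1-w)^2\}$. This quantifies the negative bias of $\wh\Gamma_{21}$, increasing in $k$ and $w$, that they report.
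\end{example}

\section{Graph recovery in growing dimension}\label{sec:graph}

BK introduce the signal graph with edge set $E_\gamma=\{a\in\Pc_2:\Gamma_a>\gamma\}$ and enclose it between two confidence graphs. They bound the estimated standard deviations from below to cope with degenerate pairs. Theorem~\ref{thm:hd} makes this unnecessary. Taking $\Qc=\Pc_2$ and standard normal multipliers, we set
\[
\wh E^L_\gamma=\Big\{a:\wh\Gamma_a-\frac{\wh q_{1-\alpha}\wh s_a}{\sqrt k}>\gamma\Big\},\qquad
\wh E^U_\gamma=\Big\{a:\wh\Gamma_a+\frac{\wh q_{1-\alpha}\wh s_a}{\sqrt k}>\gamma\Big\}.
\]
As $1-\wh\Gamma_a$ is of order $k/n$ on $E$, we may also estimate $E$ directly, by
\[
\wh E=\big\{a:1-\wh\Gamma_a\le\sqrt{k/n}\big\}.
\]
The idea of separating ancestral from other pairs through rates of convergence is used by \citet{Routh26}, for a minimum ratio estimator in fixed dimension.

\begin{proposition}\label{prop:graph}
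Consider an RMLM in any dimension, observed up to strictly increasing transformations of the margins.
\begin{enumerate}
\item[(a)] With probability at least $1-\alpha-Cw_*^{-1}\{\log^5(dk)/k\}^{1/4}$,
\[
\wh E^L_\gamma\subseteq E_\gamma\subseteq\wh E^U_{\gamma-4t/w_*}\qquad\text{for all }\gamma\in(0,1).
\]
\item[(b)] If $k/n<w_*^2/16$, then $\Prob(\wh E\ne E)\le Cd^2\exp(-cw_*^2k)$.
\end{enumerate}
\end{proposition}

Neither statement requires the bias to be small compared with $k^{-1/2}$.

\section{General conditional tail coefficients}\label{sec:general}

Theorem~6.3 of BK extends \eqref{eq:BKlin}, again under Condition~(D), to $G^g(z)=\Exp[g(V)\mid U\le z]$ for Lipschitz functions $g$, uniformly in the threshold. At the observed thresholds, this extension needs no condition on the copula either. Let $T_m$ be the $(m+1)$th smallest of $U_1,\dots,U_n$.

\begin{proposition}\label{prop:general}
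Let $g:[0,1]\to\R$ be Lipschitz continuous and let $k\to\infty$. Uniformly over all copulas,
\begin{multline*}
\max_{1\le m\le k}\frac1{\sqrt k}\Big|\sum_{i:\,U_i<T_m}\{g(\wh V_i)-G^g(T_m)\}-\sum_{i:\,U_i\le m/n}\{g(V_i)-G^g(m/n)\}\Big|\\
=O_\Prob\Big(\frac{(\log k)^{3/4}}{k^{1/4}}+\sqrt{\frac kn}\Big).
\end{multline*}
\end{proposition}

\appendix

\section{Proofs}\label{sec:proofs}

We write $\theta(z)=1-G(z)$, $\theta=\theta(t)$, $\wh\theta=1-\wh\Gamma_n$ and $\psi_i=\psi_n(U_i,V_i)$, and often drop the index $n$ from $b_n$, $s_n$, $\sigma_n$ and $\omega_n$. CDFs are identified with the corresponding measures. Ties have probability zero and are ignored.

\subsection{Proofs for Section~\ref{sec:biv}}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
The variable $H_t(V)$ takes values in $[0,1]$ and has mean $\Gamma_n$, so its variance is at most $\Gamma_n(1-\Gamma_n)$. The first claim follows from the triangle inequality in $L^2$.

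Replacing $V$ by $1-V$ changes the sign of $\psi_n(U,V)$ and turns $\theta$ into $1-\theta$. We may thus assume $\theta\le1/2$. By the first claim, it suffices to show $s^2\ge ct(t+\theta)$. Let $\bar H$ be the CDF of $V$ given $U>t$, and let $Y\sim H_t$ and $Y'\sim\bar H$ be independent. Both CDFs are continuous, and $v=tH_t(v)+(1-t)\bar H(v)$. With $\vartheta=\Prob(Y'<Y)$, we get $\theta=t/2+(1-t)\vartheta$, so $\vartheta\le1/2$. Substituting these identities in \eqref{eq:psi} gives
\begin{align*}
-\psi_n(u,v)={}&(1-t)\{\bar H(v)-\vartheta\}\ind(u\le t)+t\{1-H_t(v)-\vartheta\}\ind(u>t)\\
&+t(1/2-\vartheta)\{\ind(u\le t)-t\}.
\end{align*}
The first two terms have disjoint supports and are centred given $\ind(U\le t)$. Hence the three terms are orthogonal, and
\[
s^2=(1-t)^2\Var\bar H(Y)+t(1-t)\Var H_t(Y')+t^2(1-t)(1/2-\vartheta)^2 .
\]
If $\vartheta<t\le1/4$, the last term is at least $ct^2$ and $\theta\le2t$, so we are done. If $\vartheta\ge t$, then $t+\theta\le3\vartheta$, and it suffices to show $s^2\ge ct\vartheta$. This is clear if $\Var\bar H(Y)\ge\vartheta^2/16$. Otherwise, Chebyshev's inequality gives $\Prob(\bar H(Y)>\vartheta/2)\ge3/4$. Every $y$ with $\bar H(y)\le\vartheta/2$ then satisfies $1-H_t(y)\ge3/4\ge\vartheta+1/4$. Since $\bar H(Y')$ is uniform and $\Exp[1-H_t(Y')]=\vartheta$, we obtain $\Var H_t(Y')\ge\vartheta/32$.
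\end{proof}

\paragraph{Preliminaries.}
For $\eps\in(0,1/2]$, let $J=[t(1-\eps),t(1+\eps)]$. Let $\nu=t^{-1}\Prob(V\in\cdot\,,U\in J)$, a measure of total mass $2\eps$. Chernoff's bounds for the numbers of $U_i$ below the two endpoints of $J$ give
\begin{equation}\label{eq:T}
\Prob(T\notin J)\le2e^{-k\eps^2/3}.
\end{equation}
For a bounded function $f$ and $\bar f=\int f\diff H_t$, we have
\[
\int f\diff(H_z-H_t)=z^{-1}\Exp\big[\{f(V)-\bar f\}\{\ind(U\le z)-\ind(U\le t)\}\big].
\]
Consequently,
\begin{equation}\label{eq:shift}
\Big|\int f\diff(H_z-H_t)\Big|\le2\int|f-\bar f|\diff\nu,\qquad z\in J .
\end{equation}

Let $\Fc$ be generated by $S$ and $(U_i,V_i)_{i\notin S}$; note that $T$ is $\Fc$-measurable. For a set $I$ of $k$ indices, the event $\{S=I\}$ says that $U_i<\min_{i'\notin I}U_{i'}$ for each $i\in I$. Given the observations outside $I$, this is a product event. Therefore, given $\Fc$, the variables $(V_i)_{i\in S}$ are IID with CDF $H_T$.

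Let $\wh F$ be the empirical CDF of $V_1,\dots,V_n$, and put $e(v)=\wh F(v)-v$. The function
\[
\wt e(v)=e(v)-t\{\wh H(v)-H_T(v)\}=\frac1n\sum_{i\notin S}\ind(V_i\le v)+tH_T(v)-v
\]
is $\Fc$-measurable. Finally, define the centred process
\[
\mathbb Y(z)=\sum_{i=1}^n(V_i-\theta)\ind(U_i\le z)-nz\{\theta(z)-\theta\}.
\]

\begin{lemma}\label{lem:dec}
Almost surely, $-\sqrt kR_n=A_1+A_2+A_3+A_4+t(1/2-\wh\theta)$, where
\begin{align*}
A_1&=\mathbb Y(T-)-\mathbb Y(t),& A_2&=(nT-k)\{\theta(T)-\theta\},\\
A_3&=k\int\wt e\diff(\wh H-H_T),& A_4&=k\int e\diff(H_T-H_t).
\end{align*}
\end{lemma}

\begin{proof}
Since $\wh F(V_i)=(1+1/n)\wh V_i$ and $\int e\diff H_t=n^{-1}\sum_i\{1-H_t(V_i)-\theta\}$, we have
\[
k\wh\theta=\sum_{i\in S}V_i+k\int e\diff\wh H-t\wh\theta,\qquad
-\sum_{i=1}^n\psi_i=\mathbb Y(t)+k\int e\diff H_t .
\]
Moreover, $\sum_{i\in S}\{V_i-\theta(T)\}=\mathbb Y(T-)+A_2$. Hence
\[
-\sqrt kR_n=k\{\wh\theta-\theta(T)\}+\sum_{i=1}^n\psi_i=A_1+A_2+k\int e\diff(\wh H-H_T)+A_4-t\wh\theta .
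\]
By continuity of $H_T$,
\[
\int(\wh H-H_T)\diff(\wh H-H_T)=\frac{k+1}{2k}-1+\frac12=\frac1{2k},
\]
so that $k\int e\diff(\wh H-H_T)=A_3+t/2$.
\end{proof}

\begin{lemma}\label{lem:good}
Let $1\le x\le k/16$ and $\eps=2\sqrt{x/k}$. With probability at least $1-Ce^{-x}$, we have $T\in J$ and
\begin{gather}
|A_1|\le Cb\,k^{1/4}x^{3/4},\qquad |A_2|+|A_3|+|A_4|\le Cbx,\label{eq:goodA}\\
|\wh\Gamma_n-\Gamma_n|\le Cb\eps,\qquad\max_i|\wh\psi_i|\le Cb,\qquad\frac1k\sum_{i=1}^n|\wh\psi_i-\psi_i|\le Cb\eps.\label{eq:goodpsi}
\end{gather}
\end{lemma}

\begin{proof}
Write $\|f\|_b=\sup_{[0,b]}|f|$. The measures $\nu$ and $H_z$, $z\in J$, are concentrated on $[0,b]$. Also, $\theta\le b$, $1/n\le b/k$ and $x\le k\eps$. By \eqref{eq:T}, we may restrict attention to $\{T\in J\}$. Each of the following applications of Lemma~\ref{lem:max} excludes an event of probability at most $4e^{-x}$.

With ordering variable $U$ and weights $(V-\theta)\ind(U\in J)$ or $\ind(U\in J)$, we get
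\[
|A_1|\le Cb\sqrt{k\eps x}\le Cb\,k^{1/4}x^{3/4},\qquad \#\{i:U_i\in J\}\le Ck\eps .
\]
With ordering variable $V$ and weight $\ind(V\le b)$, we get $\|e\|_b\le C(\sqrt{bx/n}+x/n)\le Cb\eps$. Applied to $(V_i)_{i\in S}$ given $\Fc$, with weights $1$ or $\wt e(V)$, the lemma yields
\[
\|\wh H-H_T\|_\infty\le C\eps,\qquad |A_3|\le C\|\wt e\|_b\sqrt{kx}.
\]
It follows that $\|\wt e\|_b\le Cb\eps$ and $|A_3|\le Cbx$. By \eqref{eq:shift},
\[
|A_2|\le k\eps\cdot4\eps b,\qquad|A_4|\le8k\eps\|e\|_b,\qquad\|H_T-H_t\|_\infty\le4\eps .
\]
Since $k\eps^2=4x$, this proves \eqref{eq:goodA}. It also shows that $\|\wh H-H_t\|_\infty\le C\eps$.

For $i\in S$, we have $V_i\le b$ and $|\wh V_i-V_i|\le\|e\|_b+1/n\le Cb\eps$. Therefore,
\[
|\wh\theta-\theta|\le Cb\eps+\int_0^b|\wh H-H_t|\diff v\le Cb\eps,
\]
and $|\wh\psi_i|\le Cb$ for all $i$. Finally,
\begin{equation}\label{eq:psidiff}
\begin{split}
\wh\psi_i-\psi_i={}&(\wh\theta-\theta)\{\ind(i\in S)+t\}-(\wh V_i-V_i)\ind(i\in S)\\
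&+(\theta-V_i)\{\ind(i\in S)-\ind(U_i\le t)\}+t(\wh H-H_t)(V_i).
\end{split}
\end{equation}
For each of the four terms, the absolute values sum to at most $Ckb\eps$. For the first two, this follows from the preceding bounds. The third is at most $b\ind(U_i\in J)$. The fourth is at most $Ct\eps\ind(V_i\le b)$, and $\#\{i:V_i\le b\}\le n(b+\|e\|_b)\le Cnb$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lin}]
Part (a) follows from Lemmas~\ref{lem:dec} and~\ref{lem:good}, as $x\le k^{1/4}x^{3/4}$ and $t\le b$.

For part (b), write $\Exp_J[\,\cdot\,]=\Exp[\,\cdot\,\ind(T\in J)]$ and $\omega^2=\omega_n^2(\eps)=\int(v-\theta)^2\diff\nu$. By \eqref{eq:T} and Markov's inequality, it suffices to show $\Exp_J|R_n|\le C(\omega+\eps s)$. Lemma~\ref{lem:max} gives $\Exp_J|A_1|\le8\sqrt k\,\omega$. On $\{T\in J\}$, \eqref{eq:shift} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:thetaT}
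|\theta(T)-\theta|\le2\sqrt{2\eps}\,\omega .
\end{equation}
Thus $|A_2|\le3k\eps^{3/2}\omega\le3\sqrt k\,\omega$ on this event.

Next, by Lemma~\ref{lem:var},
\[
k\Exp[e^2(v)]=tv(1-v)\le t\theta(1-\theta)+t|v-\theta|\le Cs^2+(v-\theta)^2 .
\]
Integrating, and using $\sigma\le Cs$, we find
\begin{equation}\label{eq:e2}
k\Exp\int e^2\diff H_t\le Cs^2,\qquad k\Exp\int e^2\diff\nu\le C\eps s^2+\omega^2 .
\end{equation}
On $\{T\in J\}$, we have $H_T\le2(H_t+\nu)$ as measures. Moreover, $\Exp[(\wh H-H_T)^2(v)\mid\Fc]\le1/k$. Given $\Fc$, the term $A_3$ is a sum of $k$ centred IID variables. Hence
\begin{equation}\label{eq:A3}
\Exp_J[A_3^2]\le k\Exp_J\int\wt e^{\,2}\diff H_T\le4k\Exp\int e^2\diff(H_t+\nu)+2t^2\le C(s^2+\omega^2).
\end{equation}
By \eqref{eq:shift}, \eqref{eq:e2} and the Cauchy--Schwarz inequality,
\[
\Exp_J|A_4|\le2k\Exp\int|e|\diff\nu+4k\eps\Exp\int|e|\diff H_t\le C\sqrt k(\omega+\eps s).
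\]
The last term in Lemma~\ref{lem:dec} is at most $t\le Cs$ in absolute value. Summing the bounds, dividing by $\sqrt k$ and using $k^{-1/2}\le\eps$ completes the proof.
\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:sharp}]
By Lemmas~\ref{lem:dec} and~\ref{lem:good}, $-\sqrt kR_n=A_1+O_\Prob(1)$. Under independence and given the $U_i$, the term $A_1$ is a sum of $|\#\{i:U_i\le t\}-k|$ independent $\mathrm{Unif}(-1/2,1/2)$ variables. Divided by $\sqrt{k(1-t)}$, this number converges weakly to $|N|$. The central limit theorem gives $k^{1/4}(1-t)^{-1/4}R_n\weak|N|^{1/2}N'/\sqrt{12}$. The limit displayed in the remark is the case of intermediate $k$, and the order $k^{-1/4}$ is exact for all $t\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Apply Theorem~\ref{thm:lin}(b) with $\eps=M/\sqrt k$, and let first $n\to\infty$ and then $M\to\infty$. Under (N), this gives $R_n=o_\Prob(s)$. The variables $\psi_i/(\sqrt k\,s)$ are IID and centred, with variance $1/n$. By the Lindeberg--Feller theorem, their sum converges to $\Nc(0,1)$ if and only if they satisfy Lindeberg's condition. The second summand of $\psi_n$ is bounded by $t\le Cs=o(\sqrt k\,s)$. So for large $n$, whenever $\psi_n$ or its first summand exceeds $\eta\sqrt k\,s$ in absolute value, the two differ by a factor of at most two. Lindeberg's condition is therefore equivalent to (L).

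Assume (N) and (L). By truncation, Lindeberg's condition implies $\sum_i\psi_i^2/(ks^2)\to1$ in probability. It remains to show that, for each term in \eqref{eq:psidiff}, the sum of squares divided by $k$ is $o_\Prob(s^2)$. As above, we may work on $\{T\in J\}$ with $\eps=M/\sqrt k$ and $M$ fixed. For the first term, \eqref{eq:clt} and \eqref{eq:thetaT} give $\wh\theta-\theta=o_\Prob(s)$. The second term contributes at most
\[
C\Big\{\int\wt e^{\,2}\diff\wh H+t^2\|\wh H-H_T\|_\infty^2+n^{-2}\Big\}=O_\Prob(s^2/k),
\]
by conditioning on $\Fc$ and \eqref{eq:A3}. The third contributes at most $k^{-1}\sum_i(V_i-\theta)^2\ind(U_i\in J)$, which has mean $\omega^2=o(s^2)$. The fourth contributes at most $t\|\wh H-H_t\|_\infty\int|\wh H-H_t|\diff\wh F$, where $\|\wh H-H_t\|_\infty=o_\Prob(1)$. Now $\int\wh H\diff\wh F=(1+1/n)\wh\Gamma_n$ and $\Exp\int H_t\diff\wh F=\Gamma_n$. Bounding $|\wh H-H_t|$ by $\wh H+H_t$ if $\theta>1/2$, and by $2-\wh H-H_t$ otherwise, we obtain
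\[
t\int|\wh H-H_t|\diff\wh F\le O_\Prob\big(t\theta(1-\theta)\big)+2t|\wh\theta-\theta|=O_\Prob(s^2).
\]
This proves $\wh s_n/s_n\to1$ in probability.

In case (i), (N) follows from $\omega_n^2(\eps)\le2\eps$, and the indicator in (L) eventually vanishes. In case (ii), $\theta$ and $\sigma$ are $O(t)$, so $s\asymp t$ by Lemma~\ref{lem:var}. Thus $\Exp[|V-\theta|^p\mid U\le2t]=O(s^p)$. This implies (L), and H\"older's inequality gives $\omega_n^2(\eps)=O(\eps^{1-2/p}s^2)$, which implies (N).
\end{proof}

\begin{proof}[Proof of the claims in Example~\ref{ex:ev}]
With $x=-\log(1-z)$ and $y=-\log(1-v)$,
\begin{equation}\label{eq:ev}
\Prob(U\le z,V>v)=e^{-y}-e^{-L(x,y)}=e^{-y}\big\{1-e^{-x\pi(y/x)}\big\}\le x\pi(v/x),
\end{equation}
because $\pi$ is nonincreasing. Hence $\Exp[V^p\mid U\le z]\le z^{-1}x^{p+1}\int_0^\infty pr^{p-1}\pi(r)\diff r$, which is $O(z^p)$ for $2<p<q$. In the H\"usler--Reiss model with parameter $\lambda\in(0,\infty)$, we have $\pi(y)\le\Phi(\lambda-\log(y)/(2\lambda))$, which decays faster than any power. In the logistic model, $\pi(y)\le1\wedge(y^{1-a}/a)$, and $\pi(y)\sim y^{1-a}/a$ as $y\to\infty$.

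Let $1<a<3$. By \eqref{eq:ev}, $z^{-a}\Prob(U\le z,V>v)$ has a positive limit for each $v\in(0,1)$, and it is at most $Cv^{1-a}$ for $z\le1/2$. By dominated convergence, $Q(z):=\Exp[V^2\ind(U\le z)]\sim c_az^a$ with $c_a>0$. The bound in \eqref{eq:ev} also gives $\theta=O(t^r)$ for all $r<1\wedge(a-1)$. Since $\theta\ge t/2$, it follows that $t\theta\le2\theta^2=o(t^{a-1})$. Lemma~\ref{lem:var} now yields $s^2\sim c_at^{a-1}$. For $\eps\to0$,
\[
\omega_n^2(\eps)\le2t^{-1}\{Q(t+t\eps)-Q(t-t\eps)\}+4\eps\theta^2=o(s^2),
\]
so (N) holds. If $ks^2\to\infty$, then (L) is trivial. Otherwise, there are $\eta>0$ and a subsequence along which $\eta\sqrt k\,s\le1/4$. Along it, the expectation in (L) is eventually at least $\Prob(V>1/2\mid U\le t)/16\asymp s^2$, so (L) fails. Finally, $ks^2\asymp k^a/n^{a-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
Since $G(z)=z^{-1}\int_0^zm$, the function $G$ is locally absolutely continuous, and $zG'(z)=m(z)-G(z)$ almost everywhere. In particular,
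\begin{equation}\label{eq:Glip}
|G(z)-G(z')|\le|\log(z/z')|,
\end{equation}
and $h_n$ is $2$-Lipschitz on $[-\sqrt k/2,\sqrt k/2]$, with $h_n(0)=0$.

(a) Let $N_n=(nT-k)/\sqrt k$, so that $\sqrt k(\wt\Gamma_n-\Gamma_n)=h_n(N_n)$. The process $z\mapsto\sum_i\{\ind(U_i\le z)-z\}$ has left limit $k-nT$ at $T$. By Lemma~\ref{lem:max}, its oscillation on $J$ is $O_\Prob(\sqrt{k\eps})$. Taking $\eps=k^{-1/3}$ and using \eqref{eq:T}, we get
\begin{equation}\label{eq:Nn}
N_n=-\frac1{\sqrt k}\sum_{i=1}^n\{\ind(U_i\le t)-t\}+o_\Prob(1).
\end{equation}
Let $\Lambda_n$ be the normalized sum in \eqref{eq:BKlin}. It differs from $k^{-1/2}\sum_i\psi_i$ by a centred variable of variance at most $t\to0$. By Theorem~\ref{thm:lin}(a),
\[
\sqrt k(\wh\Gamma_n-\Gamma_n)=\Lambda_n+h_n(N_n)+o_\Prob(1).
\]
The sum $\Lambda_n$ is uncorrelated with the sum in \eqref{eq:Nn}, and $\sigma_n^2\to\Var Z$ by (W). All summands are bounded by $k^{-1/2}$. Hence $(\Lambda_n,N_n)\weak(\Lambda,N)$, where $\Lambda\sim\Nc(0,\Var Z)$ and $N\sim\Nc(0,1)$ are independent.

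Under (I), $h_n\to0$ locally uniformly, which gives \eqref{eq:BKlin}. In turn, \eqref{eq:BKlin} implies \eqref{eq:BKclt}. Now assume \eqref{eq:BKclt}. By the Arzel\`a--Ascoli theorem, every subsequence of $(h_n)$ has a further subsequence converging locally uniformly to a Lipschitz function $h$. Then $\Lambda+h(N)$ and $\Lambda$ have the same law. Comparing second moments gives $\Exp[h^2(N)]=0$, so $h\equiv0$. This proves (I).

(b) If a version of $m$ has a limit at zero, this limit is $\Gamma$. Then, for large $n$,
\[
|h_n(y)|\le2|y|\sup_{z\le2t}|m(z)-G(z)|\to0 .
\]
If no version has a limit, there are $\eta>0$ and points $z_i\downarrow0$ at which $G$ is differentiable with $|z_iG'(z_i)|\ge2\eta$. For fixed $i$ and $k=\lfloor nz_i\rfloor$, we have $t=z_i+O(1/n)$, so \eqref{eq:Glip} shows that $h_n(1)\to z_iG'(z_i)$ as $n\to\infty$. We can thus choose $n_1<n_2<\cdots$ such that $k_{n_i}=\lfloor n_iz_i\rfloor\ge i$ and $|h_{n_i}(1)|\ge\eta$. Setting $k_n=\lfloor\sqrt n\rfloor$ for all other $n$ gives an intermediate sequence that violates (I).

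(c) Write $t_n=k_n/n$. For $z\in[t_n/2,2t_n]$, let $r$ be the smallest index with $t_r\le z$. Since $t_r\asymp r^{\kappa-1}$, the ratio $r/n$ is bounded away from zero, uniformly in $z$. Since $k_r\ge k_{r-1}$, we have $t_r\ge(1-1/r)t_{r-1}>(1-1/r)z$. By \eqref{eq:Glip},
\[
|G(z)-\Gamma|\le|G(t_r)-\Gamma|+2/r=o(k_r^{-1/2})=o(k_n^{-1/2}),
\]
uniformly in $z$. This implies (I), and the last claim follows from (a).
\end{proof}

\subsection{Proofs for Section~\ref{sec:matrix}}

We first show that, for $a,a'\in\Pc_2$ and $1\le x\le k/16$, with probability at least $1-Ce^{-x}$,
\begin{equation}\label{eq:cov}
|\wh\Sigma_{n,aa'}-\Sigma_{n,aa'}|\le Cb_ab_{a'}\sqrt{x/k}.
\end{equation}
We have $|\psi_{a,i}|\le2b_a$, and $s_a\le2b_a$ by Lemma~\ref{lem:var}. So the product $W=\psi_{a,1}\psi_{a',1}$ satisfies $|W|\le4b_ab_{a'}$ and $n\Exp[W^2]\le16kb_a^2b_{a'}^2$. Lemma~\ref{lem:max} gives \eqref{eq:cov} with $k^{-1}\sum_i\psi_{a,i}\psi_{a',i}$ in place of $\wh\Sigma_{n,aa'}$. The difference between these two quantities is at most
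\[
\frac1k\sum_{i=1}^n\big\{|\wh\psi_{a,i}-\psi_{a,i}|\,|\wh\psi_{a',i}|+|\psi_{a,i}|\,|\wh\psi_{a',i}-\psi_{a',i}|\big\},
\]
and \eqref{eq:goodpsi} completes the proof of \eqref{eq:cov}.

\begin{proof}[Proof of Corollary~\ref{cor:fixed}]
Since $b_a\le1$, \eqref{eq:cov} proves the first claim, and Theorem~\ref{thm:lin}(a) shows that all remainders are $o_\Prob(1)$. The summands $\psi_{a,i}/\sqrt k$ are bounded by $2/\sqrt k$, so Lindeberg's theorem gives the weak convergence. Given the data, $(\mathbb G_a^\xi)_a$ has covariance matrix $\wh\Sigma_n$. As $|\wh\psi_{a,i}|\le2$, the Lindeberg sum of its $a$th coordinate is at most $\wh s_a^2\,\Exp[\xi_1^2\ind(2|\xi_1|>\eta\sqrt k)]=o_\Prob(1)$. The conditional convergence follows by passing to almost surely convergent subsequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hd}]
Let $\lambda=\log(dk)$ and $x=4\lambda$. Note that $1/k\le C\delta_n$. We may assume that $\delta_n$ is smaller than a suitable universal constant, as all claims are trivial otherwise. Then $k\ge3$ and $1\le x\le k/16$.

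\emph{The linear term.} Let $\bm\Lambda=(k^{-1/2}\sum_i\psi_{a,i}/s_a)_{a\in\Qc}$. Split the observations into $k$ blocks of size at most $\lceil n/k\rceil\le2/t$, and let $\zeta_{m,a}$ be the sum of $\psi_{a,i}/s_a$ over the $m$th block. The vectors $\bm\zeta_m$ are independent and centred, with $\bm\Lambda=k^{-1/2}\sum_{m=1}^k\bm\zeta_m$ and $k^{-1}\sum_m\Exp[\zeta_{m,a}^2]=1$. Each $\psi_{a,i}/s_a$ has variance $t$ and is bounded by $2K$. Using $e^y\le1+y+y^2$ for $|y|\le1$, we get
\[
\Exp[\zeta_{m,a}^4]\le8K^2+12\le20K^2,\qquad\Exp\exp\{\pm\zeta_{m,a}/(2K)\}\le e^{1/2}\le2 .
\]
By Jensen's inequality, $\Exp\exp\{|\zeta_{m,a}|/(4K)\}\le2$. Lemma~\ref{lem:cck}(a) with $B=4K$ yields
\begin{equation}\label{eq:GA}
\sup_A|\Prob(\bm\Lambda\in A)-\Prob(\bm N\in A)|\le C(K^2\lambda^5/k)^{1/4}\le C\delta_n .
\end{equation}

\emph{The remainders.} Let $R_a$ be the remainder for the pair $a$, and let $T_j$ be the observed threshold of the $j$th coordinate. We apply Theorem~\ref{thm:lin}(a), \eqref{eq:cov}, Lemma~\ref{lem:max} and \eqref{eq:T}, with a union bound over at most $d^4$ indices. On an event $\Omega_n$ of probability at least $1-Cd^4e^{-x}\ge1-C/k$,
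\begin{gather*}
\max_{a\in\Qc}\frac{|R_a|}{s_a}\le\frac{C\delta_n}{\sqrt\lambda},\qquad
\max_{a,a'\in\Qc}\frac{|\wh\Sigma_{n,aa'}-\Sigma_{n,aa'}|}{s_as_{a'}}\le CK^2\sqrt{\frac\lambda k}=\frac{C\delta_n^2}{\lambda^2},\\
\|\bm\Lambda\|_\infty\le C\Big(\sqrt\lambda+\frac{K\lambda}{\sqrt k}\Big)\le C\sqrt\lambda,\qquad
\max_j\Big|\frac{T_j}t-1\Big|\le4\sqrt{\frac\lambda k}.
\end{gather*}
In particular, $|s_a/\wh s_a-1|\le C\delta_n^2/\lambda^2\le1$ on $\Omega_n$, and hence $\|\bm Z_n-\bm\Lambda\|_\infty\le C\delta_n/\sqrt\lambda$. Part (a) now follows from \eqref{eq:GA} and Lemma~\ref{lem:cck}(c).

\emph{The bootstrap.} Given the data, $\bm Z_n^\xi$ is centred Gaussian. On $\Omega_n$, its covariances differ from those of $\bm N$ by at most $C\delta_n^2/\lambda^2$. Lemma~\ref{lem:cck}(b) gives part (b). Let $F$ be the CDF of $\|\bm N\|_\infty$, which is continuous. On $\Omega_n$, part (b) implies $|F(\wh q_{1-\alpha})-(1-\alpha)|\le C\delta_n$. By part (a), the CDF of $F(\|\bm Z_n\|_\infty)$ is within $C\delta_n$ of the uniform CDF. Since $F$ is nondecreasing, these two facts prove part (c).

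Finally, on $\Omega_n$, replacing $\wt\Gamma_a$ by $\gamma_a$ changes each coordinate of $\bm Z_n$ by at most $2\beta_n/\sqrt\lambda$. The same arguments then give part (d).
\end{proof}

\subsection{Proofs for Section~\ref{sec:sem}}

\begin{proof}[Proof of Proposition~\ref{prop:sem}]
Let $a=(j,\ell)$ and $q=q_{j\ell}$.

(a) If $a\notin E$, the limit of $\mathcal L(V_\ell\mid V_j\le t)$ has positive variance. By Lemma~\ref{lem:var}, $s_a$ is bounded away from zero. If $a\in E$, then $\An(j)\subseteq\An(\ell)$, so $X_\ell\ge\beta X_j$ with $\beta=\min_{r\in\An(j)}\beta_{r\to\ell}/\beta_{r\to j}>0$. The tails of $X_j$ and $X_\ell$ are asymptotically proportional to the tail of the innovations \citep[Section~VIII.8]{Feller71}. Therefore,
\[
M=\sup_{x\ge0}\frac{1-F_\ell(\beta x)}{1-F_j(x)}<\infty,
\]
and $V_\ell\le MV_j$. It follows that $ct\le s_a\le2b_a\le4Mt$.

(b) The variables $\eta_r=\varepsilon_r^{-\alpha_0}$ are IID standard exponential, and $-\log(1-V_j)=\min_{r\in\An(j)}\eta_r/w_{jr}$. For $z\le1/2$ and $x=-\log(1-z)$, let
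\[
A_z=\{\eta_r\le w_{jr}x\text{ for some }r\in\An(j)\setminus\An(\ell)\}.
\]
This event is contained in $\{V_j\le z\}$ and is independent of $V_\ell$. Its probability $1-(1-z)^q$ lies between $qz$ and $qz(1+z)$. On $\{V_j\le z\}\setminus A_z$, some $r\in\An(j)\cap\An(\ell)$ satisfies $\eta_r\le x$. On that event, $V_\ell\le1-(1-z)^{1/w_*}\le z/w_*$. Consequently,
\[
q/2\le1-G_a(z)\le q(1+z)/2+z/w_*,
\]
which proves the bound on $\Gamma_a-G_a(z)$. If $a\in E$, then $A_z$ is empty, so $b_a\le2t/w_*$, while $s_a\ge ct$. If $a\notin E$, the law of $V_\ell$ given $V_j\le t$ dominates $q$ times the uniform distribution. Its variance is thus at least $q/12$, and Lemma~\ref{lem:var} gives $s_a\ge c\sqrt{w_*}$. In both cases, $b_a/s_a\le C/w_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anc}]
Write $(U,V)=(V_j,V_\ell)$. The pair $(X_j,X_\ell)$ has an extreme value copula with $L(x,y)=\sum_r\max(w_{jr}x,w_{\ell r}y)$. Hence $\pi(y)=\Exp(\rho-y)_+$. This function vanishes for $y\ge1/w_*$ and has integral $\mu$. Integrating the identity in \eqref{eq:ev} over $v$ gives
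\[
z\theta(z)=x\int_0^{1/w_*}e^{-2xy}\big\{1-e^{-x\pi(y)}\big\}\diff y,\qquad x=-\log(1-z).
\]
The right-hand side is an entire function of $x$ of the form $\mu x^2+O(x^3)$. Thus $\theta(z)=\mu z+O(z^2)$ and $\theta'(z)=\mu+O(z)$. In particular, $\sqrt k\{G(T)-G(t)\}/t=-\mu N_n+o_\Prob(1)$. Since $b_a=O(t)$, Theorem~\ref{thm:lin}(a) and \eqref{eq:Nn} yield
\[
\frac n{\sqrt k}\{\wh\Gamma_a-G_a(t)\}=\frac1{\sqrt k}\sum_{i=1}^n\chi_n(U_i,V_i)+o_\Prob(1),
\]
with the centred function
\begin{align*}
\chi_n(u,v)&=\psi_n(u,v)/t+\mu\{\ind(u\le t)-t\}\\
&=(\theta/t+\mu-v/t)\ind(u\le t)-\{1-H_t(v)\}+\theta-\mu t .
\end{align*}
We have $V\le t/w_*$ on $\{U\le t\}$, so the variables $\chi_n(U,V)$ are uniformly bounded. By Lindeberg's theorem, it remains to show $t^{-1}\Exp[\chi_n^2(U,V)]\to\tau^2>0$.

As $\Exp[\rho]=1$, the function $\pi$ is the survival function of a random variable $Y$ with density $\Prob(\rho>y)$. By \eqref{eq:ev}, $1-H_t(ty)\to\pi(y)$, and the convergence is uniform because $\pi$ is continuous. Hence $\mathcal L(V/t\mid U\le t)$ converges weakly to the law of $Y$, and
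\[
-\chi_n(U,V)=(V/t-2\mu)\ind(U\le t)+\pi(V/t)+o(1)\ind(V\le t/w_*)+O(t^2),
\]
with uniform error terms. Therefore,
\begin{equation}\label{eq:tau}
t^{-1}\Exp[\chi_n^2(U,V)]\to\Exp\big[(Y-2\mu)^2+2(Y-2\mu)\pi(Y)\big]+\int_0^\infty\pi^2(y)\diff y .
\end{equation}
Now $\Exp[Y]=\mu$, $\Exp[Y^2]=\Exp[\rho^3]/3$, $\Exp[\pi(Y)]=1/2$ and $2\Exp[Y\pi(Y)]=\int\pi^2$. So the limit equals $\tau^2$. Completing the square in \eqref{eq:tau} gives
\[
\tau^2\ge\int_0^\infty\pi^2(y)\Prob(\rho\le y)\diff y>0,
\]
since $\Prob(\rho=0)\ge w_{\ell\ell}>0$. The last claim holds because $nt^2/\sqrt k=k^{3/2}/n$.
\end{proof}

\subsection{Proofs for Sections~\ref{sec:graph} and~\ref{sec:general}}

\begin{proof}[Proof of Proposition~\ref{prop:graph}]
(a) We may assume that $w_*^{-1}\{\log^5(dk)/k\}^{1/4}$ is small. By \eqref{eq:T}, all thresholds $T_j$ are then at most $2t$, outside an event of probability at most $2de^{-k/12}\le C/k$. In that case, Proposition~\ref{prop:sem}(b) gives $\Gamma_a-4t/w_*\le\wt\Gamma_a\le\Gamma_a$ for all $a$. If, in addition, all intervals in Theorem~\ref{thm:hd}(c) cover their targets, both inclusions follow for every $\gamma$.

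(b) Apply Lemma~\ref{lem:good} to each pair with $x=c_1w_*^2k$, where $c_1$ is a small universal constant. The claim is trivial if $x<1$. Otherwise, with probability at least $1-Cd^2e^{-x}$, we have $|\wh\Gamma_a-G_a(t)|\le b_aw_*/4$ for all $a$. For $a\in E$, Proposition~\ref{prop:sem}(b) then gives $1-\wh\Gamma_a\le2t/w_*+t/2<\sqrt t$. For $a\notin E$, it gives $1-\wh\Gamma_a\ge w_*/2-w_*/4>\sqrt t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:general}]
Since $\max_i|\wh V_i-V_i|=O_\Prob(n^{-1/2})$, replacing $\wh V_i$ by $V_i$ changes the maximum by $O_\Prob(\sqrt{k/n})$. After this replacement, the difference of the two sums equals $A_1+A_2$ from Lemma~\ref{lem:dec}, with $m$, $g(V)$ and $G^g$ in place of $k$, $V$ and $\theta(\cdot)$. Let $x=2\log k$. The bounds for $A_1$ and $A_2$ in Lemma~\ref{lem:good} use only boundedness of the summands. So for each $m\ge16x$, the difference is at most $C\|g\|_\infty m^{1/4}x^{3/4}$ in absolute value, outside an event of probability at most $Ck^{-2}$. A union bound covers all such $m\le k$. For $m<16x$, the difference is at most $2\|g\|_\infty(16x+\#\{i:U_i\le16x/n\})=O_\Prob(\log k)$.
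\end{proof}

\section{Auxiliary results}\label{sec:aux}

The first lemma is a standard maximal inequality. We call $A$ its ordering variable and $W$ its weight.

\begin{lemma}\label{lem:max}
Let $(A_i,W_i)$, $i\le n$, be IID copies of a real pair $(A,W)$ with $|W|\le b$ and $n\Exp[W^2]\le v$. Put
\[
M=\sup_{z\le\infty}\Big|\sum_{i=1}^n\big\{W_i\ind(A_i\le z)-\Exp[W\ind(A\le z)]\big\}\Big|.
\]
Then $\Exp[M]\le4\sqrt v$, and $\Prob(M>4\sqrt{vx}+2bx)\le4e^{-x}$ for all $x>0$.
\end{lemma}

\begin{proof}
We may assume $b,v>0$. Let $r_i$ be independent random signs, and let $\Psi\ge0$ be convex and nondecreasing. Apply symmetrization and then, given the data, L\'evy's inequality to the partial sums taken in the order of the $A_i$ \citep[Lemma~2.3.1 and Proposition~A.1.2]{VW96}. This gives $\Exp\Psi(M)\le2\Exp\Psi(2|\sum_ir_iW_i|)$. The choice $\Psi(y)=y$ proves the first claim. For $0<\lambda\le1/(2b)$, we get
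\[
\Exp e^{\lambda M}\le4\{\Exp\cosh(2\lambda W)\}^n\le4e^{4\lambda^2v}.
\]
The second claim follows from Markov's inequality with $\lambda=\min\{\sqrt{x/(4v)},1/(2b)\}$.
\end{proof}

In the next lemma, parts (a) and (b) are Theorem~2.1 and Proposition~2.1 of \citet{CCKK22}, and part (c) is Nazarov's inequality \citep[Lemma~A.1]{CCK17}. The versions for rectangles follow by applying the one-sided versions to vectors of the form $(\bm Y,-\bm Y)$.

\begin{lemma}\label{lem:cck}
Let $\bm N$ be a centred Gaussian vector in $\R^p$ with unit variances, and let $A$ be a rectangle.
\begin{enumerate}
\item[(a)] Let $\bm\zeta_1,\dots,\bm\zeta_k$, $k\ge3$, be independent centred vectors such that $\bm\Lambda=k^{-1/2}\sum_m\bm\zeta_m$ has the same covariance matrix as $\bm N$. Suppose that, for some $B\ge1$ and all $m,a$, we have $\Exp\exp(|\zeta_{m,a}|/B)\le2$ and $k^{-1}\sum_m\Exp[\zeta_{m,a}^4]\le2B^2$. Then
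\[
|\Prob(\bm\Lambda\in A)-\Prob(\bm N\in A)|\le C\{B^2\log^5(2pk)/k\}^{1/4}.
\]
\item[(b)] If $\bm N'$ is centred Gaussian and its covariances differ from those of $\bm N$ by at most $\Delta$, then $|\Prob(\bm N'\in A)-\Prob(\bm N\in A)|\le C\sqrt\Delta\log(2p)$.
\item[(c)] Moving each endpoint of each side of $A$ by at most $\eta$ changes $\Prob(\bm N\in A)$ by at most $C\eta\sqrt{\log(2p)}$.
\end{enumerate}
\end{lemma}

\begin{thebibliography}{99}\small

\bibitem[Bhattacharya(1974)]{Bha74}
Bhattacharya, P.~K. (1974). Convergence of sample paths of normalized sums of induced order statistics. \emph{Ann. Statist.}, 2:1034--1039.

\bibitem[Birnbaum and Klose(1957)]{BiK57}
Birnbaum, Z.~W. and Klose, O.~M. (1957). Bounds for the variance of the Mann--Whitney statistic. \emph{Ann. Math. Statist.}, 28:933--945.

\bibitem[B\"ucher et~al.(2026)]{BCEV26}
B\"ucher, A., Choi, Y., Effertz, K., and Volgushev, S. (2026). Empirical tail dependence functions in high dimensions: uniform linearizations and inference. arXiv:2604.00585.

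\bibitem[B\"ucher and Krali(2026)]{BK26}
B\"ucher, A. and Krali, M. (2026). Causal and conditional tail coefficients: asymptotics, inference and graph recovery. arXiv:2611.18225.

\bibitem[Bugni et~al.(2026)]{BCK26}
Bugni, F.~A., Canay, I.~A., and Kim, D. (2026). Approximating an ideal experiment with induced order statistics. arXiv:2603.07255.

\bibitem[Chernoff and Savage(1958)]{CS58}
Chernoff, H. and Savage, I.~R. (1958). Asymptotic normality and efficiency of certain nonparametric test statistics. \emph{Ann. Math. Statist.}, 29:972--994.

\bibitem[Chernozhukov et~al.(2017)]{CCK17}
Chernozhukov, V., Chetverikov, D., and Kato, K. (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.}, 45:2309--2352.

\bibitem[Chernozhukov et~al.(2022)]{CCKK22}
Chernozhukov, V., Chetverikov, D., Kato, K., and Koike, Y. (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.}, 50:2562--2586.

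\bibitem[Chernozhukov et~al.(2026)]{CCKK26}
Chernozhukov, V., Chetverikov, D., Kato, K., and Koike, Y. (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem[Einmahl et~al.(2012)]{EKS12}
Einmahl, J.~H.~J., Krajina, A., and Segers, J. (2012). An M-estimator for tail dependence in arbitrary dimensions. \emph{Ann. Statist.}, 40:1764--1793.

\bibitem[Feller(1971)]{Feller71}
Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}, 2nd edition. Wiley.

\bibitem[Garcin and Nicolas(2026)]{GN26}
Garcin, M. and Nicolas, M.~L.~D. (2026). Directional dependence of extreme events. arXiv:2604.03215.

\bibitem[Gissibl and Kl\"uppelberg(2018)]{GK18}
Gissibl, N. and Kl\"uppelberg, C. (2018). Max-linear models on directed acyclic graphs. \emph{Bernoulli}, 24:2693--2720.

\bibitem[Gnecco et~al.(2021)]{Gnecco21}
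Gnecco, N., Meinshausen, N., Peters, J., and Engelke, S. (2021). Causal discovery in heavy-tailed models. \emph{Ann. Statist.}, 49:1755--1778.

\bibitem[Kaufmann and Reiss(1992)]{KR92}
Kaufmann, E. and Reiss, R.-D. (1992). On conditional distributions of nearest neighbors. \emph{J. Multivariate Anal.}, 42:67--76.

\bibitem[Kiefer(1967)]{Kiefer67}
Kiefer, J. (1967). On Bahadur's representation of sample quantiles. \emph{Ann. Math. Statist.}, 38:1323--1342.

\bibitem[Leimenstoll and Schienle(2026)]{LS26}
Leimenstoll, L. and Schienle, M. (2026). Identification and inference for causal effects in extremes under general conditions. arXiv:2608.22957.

\bibitem[Lopes and Masini(2026)]{LM26}
Lopes, M.~E. and Masini, R. (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

\bibitem[Resnick(2007)]{Resnick07}
Resnick, S.~I. (2007). \emph{Heavy-Tail Phenomena}. Springer.

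\bibitem[Routh(2026)]{Routh26}
Routh, V. (2026). Rate-based causal discovery for heavy-tailed models. arXiv:2610.15051.

\bibitem[Routh and Bai(2026)]{RB26}
Routh, V. and Bai, S. (2026). Heavy tailed homogeneous structural causal models. arXiv:2604.04118.

\bibitem[van der Vaart and Wellner(1996)]{VW96}
van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer.

\end{thebibliography}

\end{document}
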